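\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\oP}{o_{\Prob}}
\newcommand{\OP}{O_{\Prob}}

\begin{document}
\title[The high-frequency spectrum of critical chaos]{The high-frequency spectrum of critical Gaussian multiplicative chaos in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
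Let $M$ be critical Gaussian multiplicative chaos on the $d$-dimensional torus, for a logarithmic covariance whose remainder has Sobolev regularity greater than $d$. We show that the coefficients $\sqrt{\log|k|}\,\widehat M(k)$, over a whole band $N\le|k|\le N^{1+o(1/\log\log N)}$, are jointly close in law to the Fourier coefficients of one totally skewed stable random measure of index one. The approximation is in the supremum norm and is stable relative to the field. Around a frequency $n$, the symmetric Cauchy approximation holds on a window of radius $w$ if and only if $w=o(|n|/\log\log|n|)$. It was previously known on the circle for $w\le(\log\log n)^{1/64}$. We also prove an almost-sure integral test for every nondecreasing gauge, and we show that $\sup_{|k|\ge N}|\widehat M(k)|$ is asymptotic in probability to $M(\T^d)\log\log N/\sqrt{\pi d\log N}$.
\end{abstract}
\maketitle

\section{Introduction}

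\subsection{Critical chaos at high frequency}
Critical Gaussian multiplicative chaos (GMC) has no atoms, but its Fourier coefficients decay only logarithmically. Cai, Chen, Fang and Guo \cite{CCFG} recently identified their fluctuations on the circle. After multiplication by $\sqrt{\log n}$, the coefficients within distance $(\log\log n)^{1/64}$ of $n$ behave like those of a symmetric Cauchy noise directed by the chaos. Two questions remain: what happens in higher dimensions, and how much of the spectrum does a single stable noise describe? We treat every dimension and determine the exact size of the Cauchy window.

Let $d\ge1$, $\T=\mathbb R/2\pi\mathbb Z$ and $\gamma=\sqrt{2d}$. Differences on $\T^d$ are represented in $[-\pi,\pi)^d$. Fix a smooth radial cutoff $\chi$, supported in the unit ball and equal to one near zero. A real symmetric function $g$ is \emph{admissible} if $g\in H^{p_0}(\T^d\times\T^d)$ for some $p_0>d$ and
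\[
 K_g(x,y)=\chi(x-y)\log\frac1{|x-y|}+g(x,y)
\]
is positive semidefinite. For $d=1$ this includes all covariances considered in \cite{CCFG}. Let $X^g$ be a centered Gaussian field with covariance $K_g$, and let $X^g_\varepsilon$ be its convolution with a standard mollifier. The critical chaos is the weak limit in probability
\begin{equation}\label{eq:M}
 M(\mathrm dx)=\lim_{\varepsilon\downarrow0}\sqrt{\log(1/\varepsilon)}\,
 e^{\gamma X^g_\varepsilon(x)-\frac{\gamma^2}2\E X^g_\varepsilon(x)^2}\dd x .
\end{equation}
We write $\|\mu\|$ for the total variation of a measure $\mu$, and
\[
 e_k(x)=e^{\ii k\cdot x},\qquad \widehat\mu(k)=\mu(e_k),\qquad
 a_k=\sqrt{\log(2+|k|)},\qquad c_d=(\pi d)^{-1/2}.
\]
Throughout, $d$ and an admissible $g$ are fixed.

\subsection{Main results}
Given $X^g$, take a Poisson process of points $(x,r,z)\in\T^d\times(0,\infty)\times\mathbb S^1$ with intensity $c_dM(\mathrm dx)\,r^{-2}\dd r\dd z$, where $\mathrm dz$ is the uniform probability. Define, as limits in probability,
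\[
 \mathcal S_k=\lim_{\varepsilon\downarrow0}\Bigl(\sum_{r>\varepsilon}re_k(x)-c_d\log(1/\varepsilon)\widehat M(k)\Bigr),
 \qquad
 \mathcal Z_k=\lim_{\varepsilon\downarrow0}\sum_{r>\varepsilon}rze_k(x).
\]
These are the Fourier coefficients of a totally skewed and of a symmetric complex stable random measure of index one. The second family has conditional characteristic function $\exp(-c_d\int|\sum_j\overline{\xi_j}e_j|\dd M)$, so for $d=1$ it is the limit found in \cite{CCFG}.

For two sequences of random vectors $\mathbf y,\mathbf y'$ of a common, possibly growing, dimension, write $\mathbf y\approx\mathbf y'$ if
\begin{equation}\label{eq:approx}
 \sup_\Psi\bigl|\E[\Xi\,\Psi(\mathbf y)]-\E[\Xi\,\Psi(\mathbf y')]\bigr|\longrightarrow0
\end{equation}
for every bounded $\sigma(X^g)$-measurable $\Xi$. The supremum is over functions bounded by one and $1$-Lipschitz for the supremum norm. For a fixed target in a fixed dimension this is stable convergence.

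\begin{mainthm}[Uniform stable approximation and the optimal window]\label{thm:A}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\varepsilon_N>0$ satisfy $\varepsilon_N\log\log N\to0$, and put $I_N=\{k\in\mathbb Z^d:N\le|k|\le N^{1+\varepsilon_N}\}$. As $N\to\infty$,
\[
 (a_k\widehat M(k))_{k\in I_N}\approx(\mathcal S_k)_{k\in I_N}.
\]
\item[(ii)] Let $n\in\mathbb Z^d$ and $w\ge0$ vary along a sequence with $|n|\to\infty$. Then
\[
 (a_{n+j}\widehat M(n+j))_{|j|\le w}\approx(\mathcal Z_j)_{|j|\le w}
 \quad\Longleftrightarrow\quad
 w=o\Bigl(\frac{|n|}{\log\log|n|}\Bigr).
\]
If the condition on $w$ fails, then \eqref{eq:approx} already fails for $\Xi=1$.
\end{enumerate}
\end{mainthm}

\begin{corollary}[Sharp functional limit]\label{cor:sob}
Let $\mathcal Z$ be the random distribution with $\mathcal Z(e_j)=\mathcal Z_j$. For every $p>d/2$, $a_ne_nM\to\mathcal Z$ in $H^{-p}(\T^d)$, stably relative to $\sigma(X^g)$, as $|n|\to\infty$. Almost surely $\mathcal Z\notin H^{-d/2}(\T^d)$.
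\end{corollary}

The same analysis gives the almost-sure envelope of the coefficients and of the masses of small balls.

\begin{mainthm}[Integral classes]\label{thm:B}
Let $H:(0,\infty)\to(0,\infty)$ be deterministic and nondecreasing. Almost surely, the two quantities
\[
 \limsup_{|k|\to\infty}\frac{a_k|\widehat M(k)|}{H(\log\log|k|)},
 \qquad
 \limsup_{w\to\infty}\frac{\sqrt{\log w}\,\sup_xM(B(x,1/w))}{H(\log\log w)}
\]
are both zero if $\int^\infty\mathrm dx/H(x)<\infty$, and both infinite otherwise.
\end{mainthm}

The integral test concerns exceptional scales. At a typical scale the largest coefficient has an exact first-order asymptotic.

\begin{mainthm}[The largest high-frequency coefficient]\label{thm:C}
As $N\to\infty$,
\[
 \frac{\sqrt{\log N}}{\log\log N}\sup_{|k|\ge N}|\widehat M(k)|
 \longrightarrow\frac{M(\T^d)}{\sqrt{\pi d}}\qquad\text{in probability}.
\]
\end{mainthm}

We do not give rates of convergence, and we do not prove that the band in Theorem~\ref{thm:A}(i) is the widest possible.

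\subsection{Relation to earlier work}
The study of Fourier coefficients of GMC on the circle goes back to Garban and Vargas \cite{GV}. For subcritical and complex parameters, see \cite{OV,Guo} and their references. At criticality, Arguin and Hamdan \cite{AH} obtained logarithmic decay in probability, and almost-sure decay on the circle was proved in \cite{Raj}.

The closest work is \cite{CCFG}, which treats $d=1$ and smooth $g$. It proves stable convergence for fixed windows, and \eqref{eq:approx} with $\Xi=1$ for $w\le(\log\log n)^{1/64}$. It also proves the functional limit for $p>1$, and the Fourier part of Theorem~\ref{thm:B} for $C^1$ gauges with $H(x)\ge x$ and $0\le xH'(x)/H(x)\le C$. Theorem~\ref{thm:A}(ii), Corollary~\ref{cor:sob} and Theorem~\ref{thm:B} contain these statements. The band approximation, the failure of the Cauchy approximation on larger windows and Theorem~\ref{thm:C} are, to our knowledge, new even on the circle.

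In general dimension, Wong \cite{WongPV} considers star-scale invariant fields on a cube. He proves tightness of $\sqrt{\log|k|}\,\widehat M(k)$, almost-sure decay with every logarithmic exponent below $1/2$, and stable limits for power variations. For ball masses, the modulus $(\log w)^{-1/2+\varepsilon}$ is due to Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} for $d\le2$. Wong extends it to all $d$ and shows that the limsup at exponent $1/2$ is positive. Theorem~\ref{thm:B} closes the gap between these bounds. We work on the torus and do not consider the effect of a boundary.

Several ideas below are borrowed. Barrier truncation and the rooted Bessel process are standard \cite{DRSV,Lac}. Integration by parts for the coarse field, combined with Bernstein's inequality for small cells, comes from \cite{Raj,CCFG}. From \cite{CCFG} we also take the use of a late-crossing bound and of a finite-time approximation in the divergent class. Cells separated by buffers appear in \cite{MRV}, and Poisson approximation of large cells in \cite{CCFG,WongPV}. Random shifts are used to produce phases in \cite{WongPV}. Williams' decomposition was applied to subcritical tails by Rhodes and Vargas \cite{RV}, and $c_d$ is the critical tail constant of \cite{WongTail}. Our covariance coupling is a variant of the decompositions in \cite{JSW}, and the Riesz product argument is modelled on Drury's \cite{Drury}. Related phenomena are the index-one fluctuations of branching Brownian motion \cite{MP} and the double-logarithmic growth of $1$-stable Fourier series \cite{MaPi}.

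\subsection{Proof strategy}
To study frequencies near $e^t$, we condition on the field at a time $s$ slightly \emph{before} $t$. Seen from a typical point of the chaos, the mass of the surrounding cell is essentially $e^{-\gamma J}V$. Here $J$ is the future minimum of a Bessel process, and $V$ is independent of $J$. Since $J$ is uniformly distributed, large masses have intensity proportional to $m^{-2}\dd m$, up to a polynomially small relative error (Lemma~\ref{lem:law}).

The law of $V$ does not depend on the point or on the coarse field. The conditional mean of the remaining mass is therefore close to a smooth function, which is invisible at frequency $e^t$. This replaces the compensation analysis of \cite{CCFG}.

What remains is a Poisson sum of atoms whose total mass, after normalization, is of order $\log t$. Aligning their phases gives Theorem~\ref{thm:C}. Moving each atom by $O(1/|n|)$ makes the phases uniform at a cost $(w/|n|)\log t$ on the window. A Riesz product shows that no coupling avoids this cost.

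\subsection{Organization}
Section~\ref{sec:con} contains the construction and the covariance coupling. Sections~\ref{sec:cell} and \ref{sec:poi} prove the cell estimates and the Poisson approximation. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:stable} and \ref{sec:opt}, and Theorem~\ref{thm:C} in Section~\ref{sec:stable}. Sections~\ref{sec:conv} and \ref{sec:div} prove Theorem~\ref{thm:B}.

\section{Construction, rooted law and covariance coupling}\label{sec:con}

\subsection{The auxiliary field}
Fix a radial, nonnegative, positive definite $\kappa\in C_c^\infty(\mathbb R^d)$, supported in the unit ball, with $\kappa(0)=1$. Let $(X_u(x))_{u\ge0,x\in\T^d}$ be the centered Gaussian field with
\[
 \E X_u(x)X_{u'}(y)=\int_0^{u\wedge u'}\kappa(e^a(x-y))\dd a,
\]
and let $(\F_u)$ be its filtration. It converges as a distribution to a field $X_\infty$. For $\beta>0$ put
\begin{gather*}
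 R_u=\beta+\gamma u-X_u,\qquad
 \omega_u=e^{\gamma X_u-\gamma^2u/2}=e^{ud+\gamma(\beta-R_u)},\\
 W_u(\mathrm dx)=\1_{\{\min_{a\le u}R_a(x)>0\}}\omega_u(x)\dd x,\qquad Z_u=R_uW_u .
\end{gather*}
Let $T=\inf\{u:\min_xR_u(x)\le0\}$ and $E_\beta=\{T=\infty\}$.

\begin{theorem}[\cite{DRSV,SH,JS,Lac}]\label{thm:imp}
\leavevmode
\begin{enumerate}
\item[(i)] Almost surely $\int\omega_u\dd x\to0$, and $(\gamma u-X_u)\omega_u\dd x$ converges weakly to a finite positive measure $D$ with full support and no atoms. Moreover $\E\|D\|^{1/2}<\infty$.
\item[(ii)] $\Prob(E_\beta)\uparrow1$ as $\beta\to\infty$.
\item[(iii)] Almost surely $Z_u$ converges weakly to a measure $Z\le D$, with $Z=D$ on $E_\beta$. For bounded Borel $f$, $\E[Z(f)\mid\F_u]=Z_u(f)$.
\item[(iv)] For the field $X_\infty$, the limit \eqref{eq:M} exists and equals $\sqrt{2/\pi}\,D$.
\end{enumerate}
\end{theorem}

The moment bound is in \cite[Section 4]{SH}, and the other statements are all proved in \cite{Lac}. These sources work in $\mathbb R^d$. The statements are local, and on any unit ball our field has the Euclidean law. We import no other result about GMC.

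Put $D^{(u)}=\omega_u^{-1}D$. By (i), simultaneously for all $u$, this is the measure obtained as in (i) from the increments $(X_{u+a}-X_u)_{a\ge0}$. Its restriction to an open set depends only on the increments over that set. Increments over sets at mutual distances at least $e^{-u}$ are independent. After the change of variables $y=x+e^{-u}v$, $|v|<1$, the measure $e^{ud}D^{(u)}$ has the law of $D$ on the unit ball.

From now on $\beta$ is fixed, and is sent to infinity only at the end of a proof. Constants $c,C$ may depend on $d,g,\kappa,\beta$. The vector $\nabla X_u(x)$ is independent of $X_u(x)$ and has variance $O(e^{2u})$. Hence
\begin{equation}\label{eq:smooth}
 \E\bigl\|\nabla\bigl((R_u-h)\omega_u\bigr)\bigr\|_{L^1}\le C(u+h)e^u
 \qquad(u\ge1,\ h\ge0).
\end{equation}

\subsection{The rooted law}
For $x\in\T^d$ write
\begin{equation}\label{eq:reg}
 X_u(y)=\int_0^u\kappa(e^a(y-x))\dd X_a(x)+G^x_u(y).
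\end{equation}
The Gaussian field $G^x$ is independent of the root path $X_\cdot(x)$ and has independent increments in $u$. The field $(G^x_{u+a}-G^x_u)(x+e^{-u}v)$, $a\ge0$, $|v|<1$, has a law that does not depend on $u$ or $x$.

Let $\Q_x$ be the law of \eqref{eq:reg} when $R_\cdot(x)$ is replaced by a three-dimensional Bessel process, BES(3), started at $\beta$ and independent of $G^x$. On $\F_u$ its density is $\beta^{-1}\mathrm dZ_u/\mathrm dx$. Theorem~\ref{thm:imp}(iii) and a monotone class argument give, for nonnegative measurable $f$,
\begin{equation}\label{eq:palm}
\begin{gathered}
 \E\Bigl[\int f(x,X)Z(\mathrm dx)\Bigm|\F_u\Bigr]=\int\Q_x[f(x,X)\mid\F_u]\,Z_u(\mathrm dx),\\
 \E\int f(x,X)Z(\mathrm dx)=\beta\int\Q_x[f(x,X)]\dd x .
\end{gathered}
\end{equation}
In particular, translation-invariant almost-sure properties, such as those in Theorem~\ref{thm:imp}(i), hold under every $\Q_x$.

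We use Williams' decomposition \cite{Wil}. The overall minimum $J$ of BES(3) started at $y$ is uniform on $[0,y]$. Given $J$, the path is a Brownian motion until it hits $J$, followed by $J$ plus an independent BES(3) started at zero. Also, under $\Q_x$ the density of $R_u(x)$ at $y$ is at most $Cy^2u^{-3/2}$, and $\Q_x[R_u(x)^{-1}]\le Cu^{-1/2}$. Thus, for $y>0$ and Borel $S$,
\begin{equation}\label{eq:bes}
 \Q_x\Bigl(\inf_{a\ge u}R_a(x)\le y\Bigr)\le\frac{Cy}{\sqrt u},\qquad
 \E W_u(S)\le\frac{C|S|}{\sqrt u},\qquad
 \E W_u\{R_u\le y\}\le\frac{Cy^2}{u^{3/2}}.
\end{equation}

For integers $j\ge2$ define
\[
 \Gamma_j(x)=\sup\bigl\{e^{-j}|\nabla X_u(y)|+|X_u(x)-X_j(x)|:\ j\le u\le j+1,\ |y-x|\le e^{2-j}\bigr\}.
\]

\begin{lemma}\label{lem:cross}
We have $\Q_x(\Gamma_j(x)>\log j)\le Ce^{-c(\log j)^2}$. For $u\ge2$, $\Prob(u<T<\infty)\le Cu^{-1/3}$.
\end{lemma}
\begin{proof}
In the variables $u-j$ and $v=e^j(y-x)$, the two Gaussian processes defining $\Gamma_j$ have bounded variance. Their increments have variance $O(|u-u'|+|v-v'|^2)$. Tilting $\Prob$ by $\omega_j(x)$ or $\omega_{j+1}(x)$ shifts them by bounded functions. By the inequalities of Dudley and Borell, $\Gamma_j$ exceeds $\lambda$ with probability at most $Ce^{-c\lambda^2}$ under either tilt. On $\F_{j+1}$, the density of $\Q_x$ relative to the second tilt has second moment $O(j)$. Cauchy--Schwarz gives the first claim.

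If $j<T\le j+1$, some point $x$ of a fixed $e^{-j}$-net of cardinality $O(e^{jd})$ has survived to time $j$ and satisfies $R_j(x)\le\Gamma_j(x)$. Let $\widetilde\E$ be expectation under the tilt by $\omega_j(x)$. Since $\omega_j^{-1}=e^{-jd+\gamma(R_j-\beta)}$,
\[
 \Prob(j<T\le j+1)\le C\,\widetilde\E\Bigl[e^{\gamma\Gamma_j};\ \min_{a\le j}R_a>0,\ R_j\le\Gamma_j\Bigr].
\]
Split according to whether $\Gamma_j\le\lambda=(\log j)^{2/3}$. By \eqref{eq:bes}, the right side is at most $Ce^{\gamma\lambda}\lambda^2j^{-3/2}+Ce^{-c\lambda^2}\le Cj^{-4/3}$. Now sum over $j$.
\end{proof}

\subsection{Comparison with a general covariance}
Fix $\theta\in(0,1/2]$ with $d+2\theta\le p_0$, and put $\alpha=d/2+\theta$. The space $H^\alpha(\T^d)$ is a Banach algebra of $\theta$-H\"older functions.

\begin{lemma}\label{lem:couple}
The field $X^g$ can be realized as a function of $X_\infty$ so that the limit \eqref{eq:M} exists and equals $FD$, where $F>0$ and $\log F\in H^\alpha$ almost surely. There are positive $\F_u$-measurable functions $F_u$ such that $e^{\theta u/2}\|F-F_u\|_{H^\alpha}\to0$ in probability.
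\end{lemma}
\begin{proof}
The covariance operator $K$ of $X_\infty$ is the Fourier multiplier
\[
 \int_0^\infty e^{-ad}\,\widehat\kappa(e^{-a}k)\dd a\asymp(1+|k|)^{-d}.
\]
Its kernel is smooth off the diagonal. For $|z|<1$ it equals $\log(1/|z|)-\int_0^1(\kappa(vz)-1)\dd v/v$ plus a constant. Hence $G=K_g-K$ has a kernel in $H^{p_0}$. With $\mathsf L=(1-\Delta)^{1/2}$, the operator $\mathsf L^bG\mathsf L^{b'}$ is therefore Hilbert--Schmidt whenever $b,b'\ge0$ and $b+b'\le d+2\theta$.

Put $S=K^{-1/2}GK^{-1/2}$. This is a symmetric Hilbert--Schmidt operator with $1+S\ge0$. The function $\psi(\lambda)=(1+\sqrt{1+\lambda})^{-1}$ is bounded on $[-1,\infty)$ and satisfies
\[
 \sqrt{1+\lambda}=1+\lambda\psi(\lambda),\qquad 2\psi(\lambda)=1-\psi(\lambda)^2\lambda .
\]
By the second identity, the operator
\[
 2\,\mathsf L^\alpha GK^{-1/2}\psi(S)\mathsf L^\theta
 =\mathsf L^\alpha GK^{-1/2}\mathsf L^\theta-(\mathsf L^\alpha GK^{-1/2})\psi(S)^2(S\mathsf L^\theta)
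\]
is Hilbert--Schmidt. For $u\le\infty$ we can thus define the $H^\alpha$-valued Gaussian field
\[
 Y_u=GK^{-1/2}\psi(S)K^{-1/2}X_u .
\]
The field $K^{-1/2}X_\infty$ is white noise. So $X^g:=X_\infty+Y_\infty=K^{1/2}(1+S)^{1/2}K^{-1/2}X_\infty$ has covariance $K+G=K_g$.

The covariance of $K^{-1/2}(X_\infty-X_u)$ is a multiplier bounded by $C\min\{1,(1+|k|)e^{-u}\}^d$, hence by $C((1+|k|)e^{-u})^{2\theta}$. It follows that $\E\|Y_\infty-Y_u\|_{H^\alpha}^2\le Ce^{-2\theta u}$. The kernel $G$ is continuous, and $x\mapsto G(x,x)$ lies in $H^\alpha$ by the trace theorem. Set
\[
 F_u(x)=\sqrt{2/\pi}\,e^{\gamma Y_u(x)-\gamma^2G(x,x)/2},\qquad F=F_\infty .
\]
The rate follows from the algebra property. Finally, the ratio of the densities in \eqref{eq:M} for $X^g$ and for $X_\infty$ converges uniformly to $\sqrt{\pi/2}\,F$. Theorem~\ref{thm:imp}(iv) gives $M=FD$.
\end{proof}

The main theorems depend only on the law of $X^g$, so we work with this realization. The Fourier coefficients of $f\in H^\alpha$ satisfy $\sum_{|j|\ge\rho}|f_j|\le C(1+\rho)^{-\theta}\|f\|_{H^\alpha}$. Hence, for every finite complex measure $\mu$ and every $k\ne0$,
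\begin{equation}\label{eq:mult}
 |\widehat{f\mu}(k)|\le C\|f\|_{H^\alpha}\Bigl(\max_{|k|/2\le|k'|\le2|k|}|\widehat\mu(k')|+|k|^{-\theta}\|\mu\|\Bigr).
\end{equation}

\subsection{Two standard tools}
Suppose that each of $\Sigma_1,\dots,\Sigma_b$ has variance at most $v$. Suppose also that each is a sum of independent centered variables bounded by $\rho$, or a compensated Poisson sum with jumps bounded by $\rho$. Bernstein's inequality and a union bound give
\begin{equation}\label{eq:bern}
 \E\max_{i\le b}|\Sigma_i|\le C\bigl(\sqrt{v\log(2b)}+\rho\log(2b)\bigr).
\end{equation}

Fix a radial Schwartz function $\varphi\ge0$ that is the Fourier transform of a smooth probability density on the unit ball. Then $\varphi(0)=1$, and $\varphi\ge\cos1>1/2$ on the unit ball. For $w\ge1$, Poisson summation gives
\[
 \varphi_w(x):=\sum_{l\in\mathbb Z^d}\varphi(w(x+2\pi l))=\sum_{|j|\le w}\varphi_{w,j}e_j(x),
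 \qquad 0\le\varphi_{w,j}\le Cw^{-d}.
\]
Integrating translates of $\varphi_w$ against $M$ yields
\begin{equation}\label{eq:ball}
 \sup_xM(B(x,1/w))\le C\Bigl(w^{-d/2}\|M\|+\max_{\sqrt w\le|k|\le w}|\widehat M(k)|\Bigr).
\end{equation}

\section{Quantitative cell estimates}\label{sec:cell}

\subsection{Scales, cells and low points}
For a large real number $t$, called the \emph{scale}, put
\[
 \ell=(\log t)^2,\qquad s=t-\ell,\qquad \delta=t^{-3/2}\ell^{-3}.
\]
Note that $e^{-c\ell}$ is smaller than every power of $1/t$. Divide $\T^d$ into congruent cubes of side between $t^2e^{-s}$ and $2t^2e^{-s}$. Removing a boundary layer of width $e^{-s}$ from each cube leaves the open \emph{cells} $Q$. Removing a second such layer leaves their \emph{cores} $Q^\circ$. The complement of the cores has volume $O(t^{-2})$. The increments of the field after time $s$ over different cells are independent.

For $x\in Q^\circ$ define
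\begin{gather*}
 J(x)=\inf_{u\ge s}R_u(x),\qquad \sigma(x)=\inf\{u\ge s:R_u(x)\le J(x)+\ell\},\\
 B_x=B(x,e^{-\sigma-\ell})\subset Q,\qquad m(x)=\omega_\sigma(x)D^{(\sigma)}(B_x).
\end{gather*}
These quantities depend only on $\F_s$ and the later increments over $Q$. Call $x$ \emph{low} if $R_s(x)\ge2\ell$ and $J(x)\le\ell$. At a low point $R_\sigma=J+\ell$, so
\[
 m(x)=e^{-\gamma J}V,\qquad V=e^{\gamma(\beta-\ell)}e^{\sigma d}D^{(\sigma)}(B_x).
\]

\begin{lemma}\label{lem:good}
For $x\in Q^\circ$ there is an event $\mathcal G_x$ with $\Q_x(\mathcal G_x^c)\le Ct^{-5/4}$ on which $R_s(x)\ge2\ell$ and the following hold. If $x$ is not low, then $D(Q)\le e^{-\ell/2}$. If $x$ is low, then $V\le t^C$ and
\begin{equation}\label{eq:regular}
 D(Q\setminus B_x)+|D(Q)-m(x)|\le e^{-\ell/2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $R_u=R_u(x)$. Let $j_0$ be the largest integer with $e^{-j_0}\ge\operatorname{diam}Q$, so that $0\le s-j_0\le C\log t$. The annuli $\mathcal A_j=\{y:e^{-j}<|y-x|<e^{2-j}\}$, $j\ge j_0$, cover $Q\setminus\{x\}$. Let $\mathcal G_x$ be the intersection of the following events:
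\begin{enumerate}
\item[(a)] $R_u\ge2\ell$ for $j_0\le u\le s$, and $R_u\ge u^{1/4}$ for $u\ge t^8$;
\item[(b)] $\Gamma_j(x)\le\log j$ for all $j\ge j_0$;
\item[(c)] $e^{jd}D^{(j)}(\mathcal A_j)\le j^6$ for all $j\ge j_0$;
\item[(d)] if $x$ is low, then $R_u\ge\ell/2$ for $\sigma\le u\le\sigma+\ell+1$.
\end{enumerate}

We have $\Q_x(R_{j_0}\le3\ell)\le C\ell^3t^{-3/2}$. A three-dimensional Brownian motion moves by $\ell$ within time $C\log t$ with probability $O(e^{-\ell})$. By \eqref{eq:bes} on dyadic time intervals, the second part of (a) fails with probability $O(t^{-2})$. Lemma~\ref{lem:cross} controls (b).

On $\mathcal A_j$ the integrand in \eqref{eq:reg} vanishes after time $j$. Hence $e^{jd}D^{(j)}(\mathcal A_j)$ has the same law under $\Q_x$ as under $\Prob$. By scaling, its moment of order $1/2$ is bounded, so (c) fails with probability $O(t^{-2})$. By Williams' decomposition, failure of (d) requires a Brownian motion to fall by $\ell/2$ within time $\ell+1$. This has probability $O(e^{-c\ell})$. The bound on $\Q_x(\mathcal G_x^c)$ follows.

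On $\mathcal G_x$, conditions (b) and (c) give
\[
 D(\mathcal A_j)\le\Bigl(\sup_{\mathcal A_j}\omega_j\Bigr)D^{(j)}(\mathcal A_j)\le j^Ce^{-\gamma R_j}.
\]
By (a), the terms with $j>t^8$ sum to at most $e^{-t}$. Since $D$ has no atoms,
\begin{equation}\label{eq:DQ}
 D(Q)\le t^Ce^{-\gamma\min(J,\ell)}.
\end{equation}
This settles the case where $x$ is not low.

Let $x$ be low. The set $Q\setminus B_x$ is covered by the annuli with $j\le\sigma+\ell+1$, and $R_j\ge\ell/2$ for all these $j$. Thus $D(Q\setminus B_x)\le t^Ce^{-\gamma\ell/2}$. By (a) we have $\sigma\le t^8$. So by (b), $X_\sigma$ varies by $O(e^{-\ell}\log t)$ on $B_x$, and
\[
 D(B_x)=m(x)\bigl(1+O(e^{-\ell}\log t)\bigr).
\]
With \eqref{eq:DQ} this gives $m(x)\le V\le t^C$. Since $\gamma>1$, \eqref{eq:regular} follows.
\end{proof}

\subsection{The law of the local mass}

\begin{lemma}\label{lem:law}
There is a deterministic function $q=q_t:(0,\infty)\to[0,1]$ such that, for $x$ in any core, on $\{R_s(x)\ge2\ell\}$,
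\begin{equation}\label{eq:law}
 R_s(x)\,\Q_x\bigl(x\text{ low},\ m(x)\in\mathrm dm\bigm|\F_s\bigr)=q(m)\frac{\mathrm dm}{\gamma m}.
\end{equation}
It satisfies
\begin{equation}\label{eq:q}
 q\ge1-t^{-1/5}\ \text{ on }[\delta,t^{-1/4}],\qquad
 h:=\int_\delta^\infty q(m)\frac{\mathrm dm}{\gamma m}\le C\log t .
\end{equation}
Moreover, for $0\le\varepsilon\le1$,
\begin{equation}\label{eq:early}
 \Q_x\bigl(x\text{ low},\ m(x)>\delta,\ \sigma\le(1+\varepsilon)t\bigr)\le C(\varepsilon+\ell^2/t)\,t^{-1/2}\log t .
\end{equation}
\end{lemma}
\begin{proof}
Condition on $\F_s$ with $R_s\ge2\ell$. Then $J$ has density $1/R_s$ on $[0,\ell]$. Given also $J=y\le\ell$, the time $\sigma$ is the hitting time of $y+\ell$ by the Brownian motion in Williams' decomposition. The path $R_{\sigma+\cdot}-y$ is therefore independent of $\sigma$. It is a Brownian motion from $\ell$ run until zero, followed by BES(3).

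Given $\F_s$ and the whole root path, the rescaled increments of $G^x$ after $\sigma$ have a fixed law. By \eqref{eq:reg}, conditionally on $x$ being low, the field
\[
 (X_{\sigma+a}-X_\sigma)(x+e^{-\sigma}v),\qquad a\ge0,\ |v|<1,
\]
is thus independent of $(\F_s,J,\sigma)$, with a law depending only on $\ell$. The variable $V$ is a fixed function of this field. Write $\mathbf P$ for its law. The substitution $m=e^{-\gamma y}V$ proves \eqref{eq:law} with
\[
 q(m)=\mathbf P(e^{-\gamma\ell}V\le m\le V),\qquad
 h=\int_0^\ell\mathbf P(e^{-\gamma y}V>\delta)\dd y .
\]

To estimate $V$, condition on $\mathcal L=\{R_s\ge2\ell,\ J\le1\}$. We have $\Q_x(\mathcal L)=\Q_x[R_s^{-1};R_s\ge2\ell]\ge ct^{-1/2}$, so $\Q_x(\mathcal G_x^c\mid\mathcal L)\le Ct^{-3/4}$. Lemma~\ref{lem:good} gives $\mathbf P(V>t^C)\le Ct^{-3/4}$, and hence $h\le C\log t$.

For a lower bound, let $\tau$ be the first time after $s$ at which $R$ hits $1$. Put $V'=e^{\tau d}D^{(\tau)}(B(x,e^{-\tau}/\ell))$. By the strong Markov property and \eqref{eq:reg}, given $\mathcal L$ the variable $V'$ has the law of $D(B(0,1/\ell))$ under the rooted law with $\beta=1$. Cover the torus by $C\ell^d$ sets of diameter less than $1/\ell$. This shows that $\{y:D(B(y,1/\ell))\le v\}$ has $D$-mass at most $C\ell^dv$. Since $Z\le D$, \eqref{eq:palm} and translation invariance give
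\[
 \Q_x(V'\le v\mid\mathcal L)\le C\ell^dv .
\]
On $\mathcal G_x\cap\mathcal L$, conditions (a) and (b) above give $\tau\le t^8$ and $\omega_\tau\ge ce^{\tau d}$ on $B(x,e^{-\tau}/\ell)\subset Q$. Hence $V\ge m(x)\ge cV'-e^{-\ell/2}$. It follows that $\mathbf P(V<t^{-1/4})\le C\ell^dt^{-1/4}$. The two tail bounds prove \eqref{eq:q}.

Finally, given $\F_s$ and $J\le\ell$, the event $\sigma\le(1+\varepsilon)t$ is independent of $V$. It requires a Brownian motion to fall by $R_s-2\ell$ within time $\varepsilon t+\ell$. By the density bound for $R_s$, the left side of \eqref{eq:early} is at most
\[
 Cht^{-3/2}\int_{2\ell}^\infty y\,e^{-(y-2\ell)^2/(2(\varepsilon t+\ell))}\dd y
 \le Cht^{-3/2}(\varepsilon t+\ell^2).\qedhere
\]
\end{proof}

\subsection{The light part}
Call $x$ \emph{heavy} if it lies in a core, is low, and has $m(x)>\delta$. Let $Z^\sharp$ be the restriction of $Z$ to the heavy points, and put $Z^\flat=Z-Z^\sharp$. Let $U$ be the set of core points with $R_s\ge2\ell$. By \eqref{eq:palm}, \eqref{eq:law} and \eqref{eq:bes},
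\begin{equation}\label{eq:mean}
 \E[Z^\sharp\mid\F_s]=h\1_UW_s,\qquad
 \E\|Z^\sharp\|\le\frac{C\log t}{\sqrt t},\qquad
 \E W_s(U^c)\le\frac{C\ell^2}{t^{3/2}}.
\end{equation}

\begin{proposition}\label{prop:light}
If $\mathscr C$ is a deterministic family of at most $e^{11td}$ Borel functions bounded by one, then
\begin{equation}\label{eq:light1}
 \E\max_{f\in\mathscr C}\bigl|Z^\flat(f)-\E[Z^\flat(f)\mid\F_s]\bigr|\le\frac C{\ell\sqrt t}.
\end{equation}
Moreover,
\begin{equation}\label{eq:light2}
 \E\Bigl[\1_{E_\beta}\max_{e^t\le|k|\le e^{10t}}|\widehat{Z^\flat}(k)|\Bigr]\le\frac C{\ell\sqrt t}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\widetilde Z=\sum_Q\1_{\{D(Q)\le2\delta\}}Z^\flat|_{Q^\circ}$. If $x\in Q^\circ$ is not heavy and $\mathcal G_x$ holds, then $D(Q)\le2\delta$. So \eqref{eq:palm} gives $\E\|Z^\flat-\widetilde Z\|\le Ct^{-5/4}$.

Given $\F_s$, the restrictions of $\widetilde Z$ to the cells are independent, and each has mass at most $2\delta$. By \eqref{eq:palm}, Lemma~\ref{lem:good} and \eqref{eq:bes},
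\[
 \E\sum_Q\widetilde Z(Q)^2\le\E\sum_Q\int_{Q^\circ}\min(D(Q),2\delta)\,Z(\mathrm dx)
 \le C\delta\ell t^{-1/2}=Ct^{-2}\ell^{-2}.
\]
Apply \eqref{eq:bern} given $\F_s$, and then Jensen's inequality. This proves \eqref{eq:light1}.

By \eqref{eq:mean}, $\E[Z^\flat\mid\F_s]$ differs from $(R_s-h)W_s$ by a measure of expected mass $O(t^{-5/4})$. On $E_\beta$ the measure $(R_s-h)W_s$ has the smooth density $(R_s-h)\omega_s$. Integration by parts and \eqref{eq:smooth} bound its coefficients at all $|k|\ge e^t$ by one random variable of mean $O(te^{-\ell})$. This proves \eqref{eq:light2}.
\end{proof}

Adding the bounds \eqref{eq:mean} and \eqref{eq:light2} over the scales $9^it$, $i\ge0$, gives
\begin{equation}\label{eq:crude}
 \E\Bigl[\1_{E_\beta}\sup_{|k|\ge e^t}|\widehat D(k)|\Bigr]\le\frac{C\log t}{\sqrt t}.
\end{equation}

\section{Poisson approximation}\label{sec:poi}

\subsection{The heavy part}
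For a signed measure $\mu$ on $\T^d\times(0,\infty)$ put $\|\mu\|_*=\int m\,|\mu|(\mathrm dx,\mathrm dm)$. For two point configurations, $\|\xi-\xi'\|_*$ is the total weight of the points they do not share.

\begin{lemma}\label{lem:onepoint}
Let $\xi$ be a point process with at most one point and intensity $\mu'$. Let $\mu$ be a finite positive measure. Then $\xi$ can be coupled with a Poisson process $\Pi$ of intensity $\mu$ so that
\[
 \E\|\xi-\Pi\|_*\le\|\mu'-\mu\|_*+2\min(1,\|\mu\|)\,\|\mu\|_* .
\]
\end{lemma}
\begin{proof}
Let $\Pi'$ equal $\Pi$ if $\Pi$ has exactly one point, and be empty otherwise. Its intensity is $e^{-\|\mu\|}\mu$, and $\E\|\Pi-\Pi'\|_*=(1-e^{-\|\mu\|})\|\mu\|_*$. Under a maximal coupling, $\E\|\xi-\Pi'\|_*\le\|\mu'-e^{-\|\mu\|}\mu\|_*$. Use the triangle inequality.
\end{proof}

\begin{proposition}\label{prop:heavy}
On an extension of the probability space there is a measure $A=\sum m\delta_x$ whose points $(x,m)$ form, given $\F_s$, a Poisson process of intensity
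\[
 \mu(\mathrm dx,\mathrm dm)=\1_U(x)W_s(\mathrm dx)\,\1_{\{m>\delta\}}q(m)\frac{\mathrm dm}{\gamma m^2},
\]
and such that, for $0\le\varepsilon\le1$,
\begin{equation}\label{eq:heavy}
 \E\Bigl[\1_{E_\beta}\sum_Q\max_{|k|\le e^{(1+\varepsilon)t}}\bigl|(Z^\sharp-A)(e_k\1_Q)\bigr|\Bigr]
 \le C\bigl(t^{-5/4}+\varepsilon t^{-1/2}\log t\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $Z'$ be the restriction of $Z^\sharp$ to points satisfying \eqref{eq:regular}. By Lemma~\ref{lem:good}, $\E\|Z^\sharp-Z'\|\le Ct^{-5/4}$. Given the field, choose independently in each cell a point $x_Q$ according to the subprobability measure $Z'|_Q/D(Q)$. With the remaining probability choose nothing. Let $\xi_Q$ consist of $(x_Q,m(x_Q))$ if a point is chosen, and be empty otherwise. The $\xi_Q$ are independent given $\F_s$.

\emph{The intensity.} Let $\mu'_Q$ be the conditional intensity of $\xi_Q$, and let $\mu_Q$ be the part of $\mu$ over $Q$. By construction, and by \eqref{eq:palm} and \eqref{eq:law},
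\begin{align*}
 \int mf\dd\mu'_Q&=\E\Bigl[\int_Q\frac{m(x)}{D(Q)}f(x,m(x))Z'(\mathrm dx)\Bigm|\F_s\Bigr],\\
 \int mf\dd\mu_Q&=\E\Bigl[\int_Qf(x,m(x))Z^\sharp(\mathrm dx)\Bigm|\F_s\Bigr].
\end{align*}
We have $m(x)/D(Q)=1+O(t^{-2})$ for $Z'$-almost every $x$. Hence $\E\sum_Q\|\mu'_Q-\mu_Q\|_*\le Ct^{-5/4}$. Since $R_s\ge2\ell$ on $U$, we also have $\|\mu_Q\|\le Ct^{2d}e^{-2\gamma\ell}/\delta\le t^{-2}$. Apply Lemma~\ref{lem:onepoint} given $\F_s$, independently in each cell. This produces $A$, at expected total variation distance $O(t^{-5/4})$ from $\sum_Qm(x_Q)\delta_{x_Q}$.

\emph{Replacing a cell by an atom.} Work on $E_\beta$, where $D=Z$, and let $|k|\le e^{(1+\varepsilon)t}$. If a point is chosen in $Q$, then \eqref{eq:regular} gives
\[
 |Z'(e_k\1_Q)-m(x_Q)e_k(x_Q)|\le(Z-Z')(Q)+D(Q)\bigl(t^{-2}+2\cdot\1_{\{\sigma(x_Q)\le(1+\varepsilon)t\}}\bigr).
\]
Indeed, when $\sigma(x_Q)>(1+\varepsilon)t$, we have $|e_k-e_k(x_Q)|\le e^{-\ell}$ on $B_{x_Q}$. With probability $(Z-Z')(Q)/D(Q)$ no point is chosen, and the error is then at most $Z'(Q)$. Averaged over the choice, the maximal error in $Q$ is at most
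\[
 2(Z-Z')(Q)\1_{\{Z'(Q)>0\}}+\int_Q\bigl(t^{-2}+2\cdot\1_{\{\sigma(x)\le(1+\varepsilon)t\}}\bigr)Z^\sharp(\mathrm dx).
\]
The expected sum of the integrals is controlled by \eqref{eq:early}.

If $Z'(Q)>0$, then $D(Q)>\delta-e^{-\ell/2}$. A point $x\in Q^\circ$ for which $\mathcal G_x$ holds is then low, satisfies \eqref{eq:regular}, and has $m(x)>\delta-2e^{-\ell/2}$. It is excluded from $Z'$ only if $m(x)\le\delta$. By \eqref{eq:law}, this range of $m(x)$ has $\Q_x$-probability $O(t^{-2})$. So by \eqref{eq:palm} the first terms have expected sum $O(t^{-5/4})$.
\end{proof}

\subsection{Identification of the intensity}
Let $s_0=\sqrt t-\ell/4$, which is the time $s$ belonging to the scale $\sqrt t$. Put
\begin{gather*}
 r_0=\sqrt t\,\delta=t^{-1}\ell^{-3},\qquad \nu(\mathrm dr)=\1_{\{r_0<r\le t^{1/4}\}}r^{-2}\dd r,\\
 \Lambda_0=c_dZ_{s_0},\qquad\Lambda_1=\gamma^{-1}\sqrt t\,W_s,\qquad\Lambda_2=c_dZ .
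\end{gather*}
Then $\|\nu\|\le t^2$, $\int r\dd\nu\le C\log t$, and $\E\Lambda_i(\mathrm dx)\le C\dd x$. The atoms $(x,r)$ of $\sqrt tA$ have conditional intensity
\begin{equation}\label{eq:intA}
 \1_U(x)\Lambda_1(\mathrm dx)\,\1_{\{r>r_0\}}q(r/\sqrt t)\,r^{-2}\dd r .
\end{equation}
Write $P(\Lambda)=\sum r\delta_x$, the sum being over a conditionally Poisson process of intensity $\Lambda\otimes\nu$.

\begin{lemma}\label{lem:cox}
\leavevmode
\begin{enumerate}
\item[(i)] $\E\bigl|\|\Lambda_1\|-\|\Lambda_0\|\bigr|\le Ct^{-1/8}$.
\item[(ii)] Let $P$ be either $\sqrt tA$ or $P(\Lambda_2)$. On an extension there is a measure $P_0$ which, given $\F_{s_0}$, has the law of $P(\Lambda_0)$, and such that the atoms not shared by $P$ and $P_0$ have total mass $\oP(1)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $Q$ ranges over the cells of scale $\sqrt t$. Their complement has volume $O(1/t)$. Given $\F_{s_0}$, the restrictions of each $\Lambda_i$ to these cells are independent.

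We have $\E[\Lambda_2\mid\F_{s_0}]=\Lambda_0$. By Girsanov's theorem and the reflection principle, for $u<u'$,
\begin{equation}\label{eq:refl}
 \E[W_{u'}\mid\F_u]=\sqrt{\frac2\pi}\Bigl(\int_0^{R_u/\sqrt{u'-u}}e^{-y^2/2}\dd y\Bigr)W_u .
\end{equation}
Since $\sqrt{2/\pi}/\gamma=c_d$, the measure $\E[\Lambda_1\mid\F_{s_0}]$ has density $1+O((\sqrt t+R_{s_0}^2)/t)$ relative to $\Lambda_0$. As $\Q_x[R_{s_0}^2]\le C\sqrt t$,
\begin{equation}\label{eq:cox1}
 \E\bigl\|\E[\Lambda_1\mid\F_{s_0}]-\Lambda_0\bigr\|\le Ct^{-1/2}.
\end{equation}

The function $\Phi(y)=y^2/(y+t^{-2})$ is convex, increasing and $1$-Lipschitz on $[0,\infty)$. It satisfies $\Phi(y)\le y\min(1,t^2y)\le2\Phi(y)$. We claim that
\begin{equation}\label{eq:cox2}
 \E\sum_Q\Phi(\Lambda_i(Q))\le Ct^{-1/8},\qquad i=0,1,2 .
\end{equation}
By \eqref{eq:palm}, Lemma~\ref{lem:good} at scale $\sqrt t$, and \eqref{eq:bes},
\[
 \E\sum_Q\Phi(t^{1/10}Z(Q))\le t^{1/10}\,\E\sum_Q\int_Q\min(1,t^3D(Q))Z(\mathrm dx)\le Ct^{1/10}\ell t^{-1/4}.
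\]
By Jensen's inequality the same bound holds with $Z_{s_0}$ or $Z_s$ in place of $Z$. This proves \eqref{eq:cox2} for $i=0,2$. For $i=1$ use
\[
 \Lambda_1\le t^{1/10}Z_s+\sqrt t\,\1_{\{R_s<t^{2/5}\}}W_s .
\]
The last measure has expected mass $O(t^{-1/5})$ by \eqref{eq:bes}.

For (i), the cells with $\Lambda_1(Q)>t^{-2}$ carry expected mass $O(t^{-1/8})$ by \eqref{eq:cox2}. The sum over the other cells has expected conditional variance at most $t^{-2}\E\|\Lambda_1\|$. Now use \eqref{eq:cox1}.

For (ii), first compare $\sqrt tA$ with $P(\Lambda_1)$. It has an atom above $t^{1/4}$ with probability $O(t^{-1/4})$. Below that level, add an independent Poisson process to raise \eqref{eq:intA} to $\Lambda_1\otimes\nu$. By \eqref{eq:q} and \eqref{eq:mean}, the added mass has expectation $O(t^{-1/5}\log t)$. It thus suffices to treat $P(\Lambda_i)$ for $i=1,2$.

In each cell, keep the process only if it has exactly one point there. The expected mass removed is at most $C\log t\,\E\sum_Q\Phi(\Lambda_i(Q))$. The intensity given $\F_{s_0}$ changes by the same amount in expected $\|\cdot\|_*$ norm. The resulting one-point processes are independent given $\F_{s_0}$. Apply Lemma~\ref{lem:onepoint} to each of them with target intensity $\Lambda_0|_Q\otimes\nu$, and sample $P_0$ independently outside the cells. By \eqref{eq:cox1} and \eqref{eq:cox2}, the expected unshared mass is $O(t^{-1/8}\log t)$.
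\end{proof}

\section{Stable Fourier limits}\label{sec:stable}

\subsection{Reduction to one Poisson sum}
Sums indexed by an atomic measure run over its atoms $(x,r)$.

\begin{proposition}\label{prop:red}
Let $I_N$ be as in Theorem~\ref{thm:A} and put $t=\log(N/2)$. On an extension there are measures $P_0,P_0'$, each with the law of $P(\Lambda_0)$ given $\F_{s_0}$, and independent uniform marks $z\in\mathbb S^1$ on the atoms of $P_0'$, such that the following hold on $E_\beta$, uniformly in $k\in I_N$ and $|j|\le N$:
\begin{align}
 a_k\widehat M(k)&=\sum\nolimits_{P_0}rF_{s_0}(x)e_k(x)+\oP(1),\label{eq:redM}\\
 \mathcal S_k&=\sum\nolimits_{P_0'}rF_{s_0}(x)e_k(x)+\oP(1),\label{eq:redS}\\
 \mathcal Z_j&=\sum\nolimits_{P_0'}rzF_{s_0}(x)e_j(x)+\oP(1).\label{eq:redZ}
\end{align}
\end{proposition}
\begin{proof}
Put $\varepsilon=\varepsilon_N+3/t$, so that $\varepsilon\log t\to0$. By \eqref{eq:light2} and \eqref{eq:heavy}, on $E_\beta$ the coefficients of $\sqrt t(D-A)$ are uniformly $\oP(1)$ for $e^t\le|k|\le e^{(1+\varepsilon)t}$. By \eqref{eq:mult},
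\[
 \sqrt t\,\widehat M(k)=\sqrt t\,A(Fe_k)+\oP(1)\qquad\text{uniformly on }I_N .
\]
We have $\sqrt t\|A\|=\OP(\log t)$ and $a_k/\sqrt t=1+O(\varepsilon)$. So we may replace $\sqrt t$ by $a_k$ on the left. By Lemma~\ref{lem:couple} we may replace $F$ by $F_{s_0}$ on the right. Lemma~\ref{lem:cox}(ii) then gives \eqref{eq:redM}.

Given $\F_\infty$, take a Poisson process of intensity $c_dD(\mathrm dx)r^{-2}\dd r\dd z$. Its image under $r\mapsto F(x)r$ has the intensity used to define $\mathcal S$ and $\mathcal Z$. Splitting at $r=r_0$ gives
\[
 \mathcal S_k=\sum_{r>r_0}rF(x)e_k(x)+\Sigma_k+c_d\int e_kF\log(r_0F)\dd D,
\]
where $\Sigma_k$ is the compensated sum of $rF(x)e_k(x)$ over $r\le r_0$. By \eqref{eq:bern}, $\max_{I_N}|\Sigma_k|=\OP(\sqrt{r_0t})=\oP(1)$. By \eqref{eq:mult} and \eqref{eq:crude}, the integral is uniformly $\OP(\ell/\sqrt t)$ on $E_\beta$.

With probability tending to one there is no point with $r>t^{1/4}$. On $E_\beta$ the points with $r_0<r\le t^{1/4}$ form $P(\Lambda_2)$. Lemmas~\ref{lem:couple} and \ref{lem:cox}(ii) give \eqref{eq:redS}. The proof of \eqref{eq:redZ} is the same, with zero compensator. The coupling in Lemma~\ref{lem:cox} does not use the marks, so shared atoms keep their marks and the others receive fresh ones.
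\end{proof}

\subsection{The band and the window}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
The sums in \eqref{eq:redM} and \eqref{eq:redS}, as vectors indexed by $I_N$, have the same law given $\F_{s_0}$. Since $\E[\Xi\mid\F_{s_0}]\to\Xi$ in $L^1$, the limsup of the left side of \eqref{eq:approx} is at most $4\|\Xi\|_\infty\Prob(E_\beta^c)$. Let $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:A}(ii)]
Take $N=|n|/2$ and $\varepsilon_N=\log3/\log N$, so that the window lies in $I_N$. Move each atom of $P_0$ from $x$ to $x+\phi n/|n|^2$, with independent $\phi$ uniform on $[0,2\pi)$. Given $\F_{s_0}$, the moved process is again Poisson. On $\{T>s_0\}$ its intensity differs from $\Lambda_0\otimes\nu$ in total variation by at most
\[
 Ct^2|n|^{-1}\|\nabla(R_{s_0}\omega_{s_0})\|_{L^1}.
\]
This tends to zero in mean by \eqref{eq:smooth}, and it bounds the total variation distance between the two conditional laws. We may therefore use the moved process in \eqref{eq:redM}.

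The variables $z=e^{\ii\phi}e_n(x)$ are independent uniform marks. Since $F_{s_0}$ has tight $\theta$-H\"older norm, at $k=n+j$ the moved sum equals
\[
 \sum\nolimits_{P_0}rzF_{s_0}(x)e_j(x)+\OP\bigl((w/|n|+|n|^{-\theta})\log t\bigr),
\]
uniformly in $|j|\le w$. The error tends to zero by assumption. The sum has the same law given $\F_{s_0}$ as that in \eqref{eq:redZ}. Conclude as in part (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sob}]
Let $p>d/2$. The noise $\mathcal Z$ has finitely many jumps with $r>1$, and the coefficients of the remainder have conditional variance $c_d\|M\|$. So $\mathcal Z\in H^{-p}$ almost surely.

Take $w=\sqrt{|n|}$. The map from coefficients indexed by $|j|\le w$ to $H^{-p}$ is Lipschitz for the supremum norm, uniformly in $w$. The other coefficients of $a_ne_nM$ contribute at most $Ca_n\|M\|w^{d/2-p}\to0$ in norm. Also $\max_{|j|\le w}|a_n-a_{n+j}|\to0$. Theorem~\ref{thm:A}(ii) now gives stable convergence for bounded Lipschitz tests on $H^{-p}$, which suffices.

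Finally, $\delta_x\notin H^{-d/2}$. So, given everything else, at most one value of the mark of the largest jump puts $\mathcal Z$ in $H^{-d/2}$.
\end{proof}

\subsection{The largest coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $t=\log(N/2)$. It suffices to work on $E_\beta$. Given $\F_{s_0}$, the atoms with $r\le1$ contribute to $P_0(F_{s_0})$ with mean $\Lambda_0(F_{s_0})\log(1/r_0)$ and variance $\OP(1)$. The other atoms contribute $\OP(1)$. Since $\Lambda_0(F_{s_0})\to c_d\|M\|$ in probability on $E_\beta$,
\begin{equation}\label{eq:total}
 P_0(F_{s_0})=(c_d\|M\|+\oP(1))\log t .
\end{equation}

\emph{Lower bound.} The number $K$ of atoms of $P_0$ with $r>\ell^2/t$ is $\OP(t/\ell^2)$. The remaining atoms have mass $\OP(\log\ell)$. By Dirichlet's approximation theorem there is an integer $1\le b\le\lceil\ell\rceil^K$ such that $k=(b\lceil N\rceil,0,\dots,0)$ satisfies $|e_k(x)-1|\le2\pi/\ell$ at all these $K$ atoms. With probability tending to one, $b\le e^{t/\ell}$. Then $k\in I_N$ for $\varepsilon_N=2/\ell$. By \eqref{eq:redM} and \eqref{eq:total},
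\[
 \sqrt t\,|\widehat M(k)|\ge(c_d\|M\|-\oP(1))\log t .
\]

\emph{Upper bound.} By \eqref{eq:light2} and \eqref{eq:mult}, uniformly in $2e^t\le|k|\le e^{10t}/2$,
\[
 \sqrt t\,|\widehat M(k)|\le\sqrt t\,Z^\sharp(F)+\oP(1).
\]
Use \eqref{eq:heavy} with $k=0$ and $\varepsilon=0$, the uniform continuity of $F$, and Lemmas~\ref{lem:couple} and \ref{lem:cox}(ii). They give $\sqrt tZ^\sharp(F)=P_0(F_{s_0})+\oP(\log t)$. So \eqref{eq:total} proves the upper bound on this block.

Fix an integer $i_0$ and apply this at the scales $9^it$, $0\le i<i_0$. By \eqref{eq:crude} at scale $9^{i_0}t$ and \eqref{eq:mult}, all higher coefficients are $\OP(3^{-i_0}t^{-1/2}\log t)$ as $t\to\infty$, with a bound that is uniform in $i_0$. Let $i_0\to\infty$.
\end{proof}

\section{Optimality of the window}\label{sec:opt}
We prove necessity in Theorem~\ref{thm:A}(ii). Suppose that $w\log\log|n|/|n|\not\to0$ and that \eqref{eq:approx} holds with $\Xi=1$. Passing to a subsequence and shrinking the window, we may assume
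\[
 w=c_0|n|/\log t,\qquad t=\log(|n|/4),
\]
for some $c_0>0$. By Kantorovich--Rubinstein duality, the two vectors can be coupled so that their supremum distance is $\oP(1)$. Extend this to a coupling of two copies of the construction in Proposition~\ref{prop:red}, with $N=|n|/2$. Use $P_0$ from the first copy and $P_0'$ from the second, and put
\[
 \mu=\sum\nolimits_{P_0}rF_{s_0}(x)e_n(x)\delta_x,\qquad
 \mu'=\sum\nolimits_{P_0'}rzF'_{s_0}(x)e_n(x)\delta_x .
\]
Here $F'_{s_0}$ belongs to the second copy. The marks in \eqref{eq:redZ} have been written as $ze_n(x)$, so the $z$ are still independent and uniform. When $E_\beta$ holds in both copies, $\max_{|j|\le w}|\widehat\mu(j)-\widehat{\mu'}(j)|=\oP(1)$.

\subsection{A typical configuration}
Choose $\beta$ and $L\ge1$ so that, for large $t$, the following has probability at least $9/10$: in both copies $E_\beta$ holds, and $\|\Lambda_0\|$ and all values of $F_{s_0}$ lie in $[1/L,L]$. Let $\lambda$ be a large constant. In this section $c$ and $C$ may depend on $L$ but not on $\lambda$.

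Call an atom \emph{large} if $r>200L/t$, \emph{small} if $r\le1/(\lambda t)$, and \emph{medium} otherwise. Delete the small atoms from $\mu$ and $\mu'$. Outside a further event of probability $O(\lambda^{-1/6})+o(1)$, the following hold.
\begin{enumerate}
\item[(1)] $\max_{|j|\le w}|\widehat\mu(j)-\widehat{\mu'}(j)|\le\lambda^{-1/3}$.
\item[(2)] Each measure has total variation at most $t$, at most $t^2$ atoms, and at most $t/100$ large atoms. Its medium atoms have total variation at most $C\log\lambda$. The large atoms of $\mu'$ with $\operatorname{Re}z\le0$ have total variation at least $c\log t$.
\item[(3)] Within each measure, distinct atoms are at distance at least $w^{-1/4}$. Its large atoms $x_i$ satisfy $|\sum_ib_ix_i|\ge w^{-1/4}$ in $\T^d$ for every nonzero vector with entries $b_i\in\{0,\pm1,\pm2\}$.
\end{enumerate}

To see this, condition on $\F_{s_0}$ in the relevant copy. By \eqref{eq:bern}, the compensated sums of small atoms have expected maximum $O(\lambda^{-1/2})$ over the window. Their compensator vanishes for $\mu'$. For $\mu$ it is $O(\log t)\,\Lambda_0(F_{s_0}e_{n+j})$, which is uniformly $\oP(1)$ by \eqref{eq:smooth} and \eqref{eq:mult}. This gives (1).

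Property (2) follows from the Markov and Chebyshev inequalities; for its last assertion use only the atoms with $r\le1$. For (3), note that the density of $\Lambda_0$ is at most $Ce^{s_0d}$, because $ye^{-\gamma y}$ is bounded for $y\ge0$. Given their number and sizes, the atoms have independent positions with density at most $Ce^{s_0d}$. So on (2), property (3) fails with probability at most $C(5^{t/100}+t^4)e^{s_0d}w^{-d/4}=o(1)$.

For large $\lambda$ and then large $t$, there is thus a configuration satisfying (1)--(3). We show that this is impossible. Put
\[
 f(y)=\int\varphi_w(x-y)(\mu-\mu')(\mathrm dx)
 =\sum_{|j|\le w}\varphi_{w,j}\bigl(\widehat\mu(j)-\widehat{\mu'}(j)\bigr)e_{-j}(y).
\]
Call a quantity \emph{negligible} if it is smaller than every power of $1/w$. Both $\varphi_w(x)-\varphi(wx)$ and, for $|x|\ge\frac12w^{-1/2}$, $\varphi_w(x)$ are negligible.

\subsection{An upper bound from a Riesz product}
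Let $\Delta$ be the supremum of $\sum_{y\in\mathcal Y}|f(y)|$ over all $w^{-1/3}$-separated sets $\mathcal Y\subset\T^d$. Suppose that $y_1,\dots,y_K$ lie within $w^{-1/2}$ of distinct large atoms of one of the two measures. We claim that
\begin{equation}\label{eq:riesz}
 \sum_{i\le K}|f(y_i)|\le2\eta^{-1}\lambda^{-1/3}+\eta^2\Delta\qquad(0<\eta\le1/2).
\end{equation}

By (2) and (3), the $3^K\le w$ points $\sum b_iy_i$ with $b_i\in\{0,\pm1\}$ are $w^{-1/3}$-separated. Choose unimodular $\zeta_i$ with $\zeta_if(y_i)=|f(y_i)|$. For $\zeta\in\mathbb S^1$, let $\rho_\zeta$ be the convolution over $i\le K$ of the measures
\[
 \delta_0+\eta\zeta\zeta_i\delta_{y_i}+\eta\overline{\zeta\zeta_i}\,\delta_{-y_i}.
\]
Then $\widehat{\rho_\zeta}\ge0$. By (1),
\[
 |\rho_\zeta(f)|\le\lambda^{-1/3}\sum_j\varphi_{w,j}\widehat{\rho_\zeta}(-j)
 =\lambda^{-1/3}\rho_\zeta(\varphi_w)\le2\lambda^{-1/3},
\]
because $\varphi_w$ is negligible at every atom of $\rho_\zeta$ other than zero. Now average $\bar\zeta\rho_\zeta(f)$ over $\zeta$. Only the points with $\sum b_i=1$ remain. The points $y_i$ contribute $\eta\sum|f(y_i)|$. All others have at least three nonzero $b_i$, and together they contribute at most $\eta^3\Delta$ in modulus. This proves \eqref{eq:riesz}.

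Next we bound $\Delta$. In a separated set $\mathcal Y$, at most one point lies within $w^{-1/2}$ of any given atom. Apply \eqref{eq:riesz} with $\eta=1/2$ to the points near large atoms of $\mu$, and again to those near large atoms of $\mu'$. At the other $O(w^{d/3})$ points only nearby medium atoms contribute, up to negligible terms. By (2),
\[
 \Delta\le8\lambda^{-1/3}+\Delta/2+C\log\lambda .
\]
Since $\Delta$ is finite, $\Delta\le C\log\lambda$. Taking $\eta=\lambda^{-1/9}$ in \eqref{eq:riesz} gives
\begin{equation}\label{eq:upper}
 \sum_{i\le K}|f(y_i)|\le C\lambda^{-2/9}\log\lambda .
\end{equation}

\subsection{A lower bound at each atom}
Let $x'$ be a large atom of $\mu'$ with weight $m'ze_n(x')$, where $m'>0$ and $\operatorname{Re}z\le0$. Note that $m'\ge1/t$. We claim that some $y$ with $|y-x'|\le w^{-1/2}$ satisfies
\begin{equation}\label{eq:lower}
 |f(y)|\ge cm'w/|n| .
\end{equation}
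If $\mu$ has no atom within $\frac12w^{-1/2}$ of $x'$, take $y=x'$. Otherwise let $x=x'+b/w$ be that atom, with weight $me_n(x)$ and $m>0$. By (3), for $|v|\le|b|+1$ and up to a negligible error,
\[
 |f(x'+v/w)|=\bigl|me^{\ii n\cdot b/w}\varphi(v-b)-m'z\varphi(v)\bigr| .
\]

If $|b|\le w/|n|$, the first term has argument in $[-1,1]$. At $v=0$ the right side is then at least $m'\cos1$.

Suppose that $|b|>w/|n|$, and let $\Delta_0$ be the supremum of the right side. For $|v|\le1$, evaluate it at $v$ and at $b-v$. Since $\varphi$ is even and nonnegative,
\[
 |m\varphi(v-b)-m'\varphi(v)|\le\Delta_0,\qquad |m\varphi(v)-m'\varphi(v-b)|\le\Delta_0 .
\]
Subtraction gives $(m+m')|\varphi(v-b)-\varphi(v)|\le2\Delta_0$. On the other hand,
\[
 \sup_{|v|\le1}|\varphi(v-b)-\varphi(v)|\ge c\min(1,|b|).
\]
For small $b$, take $v$ parallel to $b$ at a radius where the radial derivative of $\varphi$ is nonzero. For other $b$, take $v=0$. This proves \eqref{eq:lower}.

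Sum \eqref{eq:lower} over all such atoms $x'$. By (2) and \eqref{eq:upper},
\[
 c\,c_0=c\,\frac w{|n|}\log t\le C\lambda^{-2/9}\log\lambda .
\]
This is false for large $\lambda$. The proof of Theorem~\ref{thm:A} is complete.\qed

\section{The convergent integral class}\label{sec:conv}
Two facts are used for both classes. First, along any geometric sequence of scales, Lemma~\ref{lem:cox}(i), \eqref{eq:mean} and the Borel--Cantelli lemma give
\begin{equation}\label{eq:as}
 \|\Lambda_1\|\to c_d\|Z\|,\qquad\Lambda_1(U^c)\to0\qquad\text{almost surely}.
\end{equation}
Second, for $\lambda\ge1$,
\begin{equation}\label{eq:tail}
 \Prob(\sqrt t\,\|A\|>2\lambda\mid\F_s)\le2\|\Lambda_1\|/\lambda
 \qquad\text{on }\{\|\Lambda_1\|\log(\lambda/r_0)\le\lambda\}.
\end{equation}
Indeed, by \eqref{eq:intA} an atom of $\sqrt tA$ above $\lambda$ occurs with probability at most $\|\Lambda_1\|/\lambda$. The other atoms have a total mass with mean at most $\lambda$ and variance at most $\lambda\|\Lambda_1\|$.

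\begin{proof}[Proof of Theorem~\ref{thm:B} when the integral converges]
Monotonicity gives $\sum_j1/H(j)<\infty$ and $H(j)/j\to\infty$. Use the scales $t=e^{j-1}$. By \eqref{eq:light2} and \eqref{eq:heavy}, the inequality
\[
 \sqrt t\max_{e^t\le|k|\le e^{10t}}|\widehat D(k)|\le\sqrt t\,\|A\|+1
\]
fails on $E_\beta$ with probability $O(1/\ell)=O(j^{-2})$.

Fix $\eta>0$ and $L<\infty$, and put $\lambda=\eta H(j)$. For large $j$, the condition in \eqref{eq:tail} holds on $\{\|\Lambda_1\|\le L\}$, because $\log(1/r_0)=O(j)$. The events $\{\|\Lambda_1\|\le L,\ \sqrt t\|A\|>2\eta H(j)\}$ therefore have summable probabilities. Letting $L\to\infty$ and $\eta\to0$ along sequences, and using \eqref{eq:as}, we get
\[
 \sqrt t\max_{e^t\le|k|\le e^{10t}}|\widehat D(k)|=o(H(j))\qquad\text{almost surely on }E_\beta .
\]
If $j\le\log\log|k|\le j+1$ and $j$ is large, then $[|k|/2,2|k|]\subset[e^t,e^{10t}]$ and $a_k\le C\sqrt t$. Also $H(j)\le H(\log\log|k|)$. So \eqref{eq:mult} shows that the first limsup is zero on $E_\beta$. The second is then zero by \eqref{eq:ball}. Let $\beta\to\infty$.
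\end{proof}

\section{The divergent integral class}\label{sec:div}

\begin{proof}[Proof of Theorem~\ref{thm:B} when the integral diverges]
\emph{Reduction.} Put $H_1(x)=\max(H(x),x)$. By Cauchy condensation, $\int^\infty\mathrm dx/H_1=\infty$. The nondecreasing function $H_2(x)=H_1(x)\int_1^x\mathrm dy/H_1(y)$, $x>1$, also has a divergent reciprocal integral, and $H_2/H_1\to\infty$. It therefore suffices to assume $H(x)/x\to\infty$ and to show that both limsups are positive almost surely on $E_\beta$.

\emph{An adapted event.} Use the scales $t=t_j=e^{8j}$, with times $s=s_j$, and put $\lambda=\lambda_j=H(8j)$. Primes now denote objects of scale $t'=t_{j+1}$. We keep only the indices with $\lambda_j\le j^2$. The sum of $1/\lambda_j$ over them still diverges. Let $\overline Z=\E[(Z^\flat)'\mid\F_{s'}]$, and define
\[
 \mathcal E_j=\{\sqrt t\,\overline Z(Q)>2\lambda\text{ for some cell $Q$ of scale }t\}\in\F_{s'} .
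\]
Let $\mathcal N_j$ be the union of $\{s<T<\infty\}$ and the event that $E_\beta$ holds and
\[
 \sum_Q|Z^\sharp(Q)-A(Q)|+\bigl|\|(Z^\sharp)'\|-\|A'\|\bigr|+\max_Q|(Z^\flat)'(Q)-\overline Z(Q)|>t^{-1/2}.
\]
Here $Q$ ranges over cells of scale $t$. Lemma~\ref{lem:cross}, \eqref{eq:heavy} and \eqref{eq:light1} give $\Prob(\mathcal N_j)=O(j^{-2})$.

Suppose that $T>s$, that $\mathcal N_j$ fails, that $\sqrt tA$ has an atom above $5\lambda$, and that $\sqrt t\|A'\|\le2\lambda$. Let $Q$ contain that atom. Since $(Z^\flat)'(Q)\ge Z^\sharp(Q)-\|(Z^\sharp)'\|$, we get $\sqrt t\,\overline Z(Q)>3\lambda-1$. So $\mathcal E_j$ occurs once $\lambda\ge1$.

\emph{Its conditional probability.} Work on $E_\beta$, where $\|Z\|>0$. By \eqref{eq:intA}, \eqref{eq:q} and \eqref{eq:as}, almost surely for large $j$,
\[
 \Prob(\sqrt tA\text{ has an atom above }5\lambda\mid\F_s)\ge\frac{c_d\|Z\|}{6\lambda}.
\]
By \eqref{eq:refl}, $\E[\|\Lambda_1'\|\mid\F_s]\le2c_d\|Z_s\|$. Apply \eqref{eq:tail} at scale $t'=e^8t$ with level $e^4\lambda$. This gives
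\[
 \Prob(\sqrt t\,\|A'\|>2\lambda\mid\F_s)\le\frac{4c_d\|Z_s\|}{e^4\lambda}+\Prob(\mathcal N_j'\mid\F_s),
\]
where $\mathcal N_j'=\{\|\Lambda_1'\|\log(e^4\lambda/r_0')>e^4\lambda\}\in\F_{s'}$.

By \eqref{eq:as} and $\lambda_j/j\to\infty$, only finitely many $\mathcal N_j'$ occur. L\'evy's conditional Borel--Cantelli lemma then gives $\sum_j\Prob(\mathcal N_j'\mid\F_{s_j})<\infty$ almost surely. Also $\sum_j\Prob(\mathcal N_j\mid\F_{s_j})<\infty$ almost surely, since this sum has finite mean. Now $4e^{-4}<1/12$ and $\{T>s\}\in\F_s$. Hence, almost surely on $E_\beta$, for large $j$,
\[
 \Prob(\mathcal E_j\mid\F_{s_j})\ge\frac{c_d\|Z\|}{12\lambda_j}-\Prob(\mathcal N_j\mid\F_{s_j})-\Prob(\mathcal N_j'\mid\F_{s_j}).
\]
The sum of the right side diverges. By L\'evy's lemma again, $\mathcal E_j$ occurs infinitely often, almost surely on $E_\beta$.

\emph{Conclusion.} Only finitely many $\mathcal N_j$ occur. So for infinitely many $j$, some cell of scale $t_j$ has $D(Q)\ge\lambda_j/\sqrt{t_j}$, and hence
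\[
 M(Q)\ge(\min F)\,H(\log t_j)/\sqrt{t_j}.
\]
This cell lies in a ball of radius $1/w$ with $e^{t_j/2}\le w\le e^{t_j}$. Thus the second limsup is positive. By \eqref{eq:ball}, for large $j$ some $k$ with $e^{t_j/4}\le|k|\le e^{t_j}$ has $|\widehat M(k)|\ge cM(Q)$. Thus the first limsup is positive too.
\end{proof}

\end{document}
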